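# Impenetrability of δ-Function Walls of Arbitrary Shape, and Applications to Green Functions, Propagators and Potential Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A δ-function perturbation of strength $\gamma$ on the line can be summed exactly in the path integral, and the resulting Green function connects the two half-lines only at order $1/\gamma$. This property is extended to walls of arbitrary shape in any dimension $d$. For a δ-function on the boundary of any set of locally finite perimeter, with any non-negative background potential, the part of the Green function at energy $-\kappa^2$ which connects the two sides has norm at most $C_d/(\gamma\kappa)$. The constant depends on the dimension alone. In real time, a state with energies below $E_0$ crosses the wall at a rate of at most $4\sqrt e\,E_0^{3/2}/\gamma$, in every dimension. The order $1/\gamma$ is exact for every wall with one smooth piece. The same bounds hold for Wood-Saxon walls, potential steps and general barriers, with $\gamma$ the least line integral of the potential across the barrier.

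## I Introduction

Boundaries can be built into a path integral by means of strong δ-function perturbations, and in one dimension this procedure is well understood. Clark et al.$^{1}$ used it on the half-line. Grosche$^{2}$ summed the perturbation series in an arbitrary background potential. He obtained a closed Green function which shows how the wall becomes impenetrable as its strength $\gamma$ grows, and he also treated the Wood-Saxon potential and the potential step. His formulae cover one-dimensional and radial problems.

For a wall of general shape the sum is known as an operator formula$^{3}$, and convergence to the Dirichlet Green function follows from monotonicity$^{4}$. Estimates of the speed, however, depend on the geometry. The rate $1/\gamma$ is the best possible one, and it holds under a trace condition which smooth boundaries satisfy$^{5,6}$. For a class of rough domains David et al.$^{7}$ showed that the distance from the Dirichlet limit is governed by the fine structure of harmonic measure, with constants depending on the domain. The general tunnelling estimates of Agmon$^{8}$ involve the integral of the square root of the potential across the barrier. This integral vanishes in the δ-function limit, so that they say nothing about thin walls.

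In this paper I show that the impenetrability of a wall does not depend on its geometry. The transmitted part of the Green function is of order $1/\gamma$, uniformly in the shape of the wall, the profile of the barrier and the background potential. The wall may have cusps, infinitely many components, and structure on all scales. As far as I know, no bound of this kind was available for $d\ge2$. It cannot be deduced from a rate for the full Green function, because no uniform rate of that kind exists, as we will see.

The main tools are the two-phase monotonicity formulae of Alt, Caffarelli and Friedman$^{9}$ and of Caffarelli$^{10}$. The first of these is known to control the product of the harmonic measures on the two sides of a boundary$^{11}$. Here they are applied at finite $\gamma$, to a combination of two solutions which vanishes at a prescribed point. This gives a bound for the probability current in which the potential does not appear.

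## II General method

We put $\hbar=2m=1$ and count $\gamma>0$ as repulsive. Norms are those of $L^2(\mathbb R^d)$, and $C$, $C_d$ denote constants which depend only on $d$.

For the potential $V(x)+\gamma\delta(x-a)$ on the line, the summed series of Ref. [2] gives for $x<a<y$

$$G^{(\delta)}(x,y;E)=G^{(V)}(x,y;E)-\frac{G^{(V)}(x,a;E)\,G^{(V)}(a,y;E)}{G^{(V)}(a,a;E)+1/\gamma}=\frac{G^{(V)}(x,y;E)}{1+\gamma\,G^{(V)}(a,a;E)}\ .\tag{1}$$

The last step uses the factorization of a one-dimensional Green function, which is not available for $d\ge2$.

We consider now a non-negative Radon measure $\mu$ on $\mathbb R^d$ which vanishes on sets of zero capacity. The Hamiltonian $H=-\Delta+\mu$ is defined by the closed form

$$Q(u)=\int|\nabla u|^2dx+\int|u|^2d\mu\ ,\qquad u\in H^1(\mathbb R^d)\cap L^2(\mu)\ ,\tag{2}$$

where $u$ is taken quasi-continuous. Its Green function is $G(E)=(H-E)^{-1}$. We say that $\mu$ contains a *barrier of strength $\gamma$* if there is a function $\chi$, locally of bounded variation, such that

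$$0\le\chi\le1\ ,\qquad \gamma\,|\nabla\chi|\le\mu\quad\text{as measures.}\tag{3}$$

The barrier separates the region $\chi=1$ from the region $\chi=0$.

The basic example is the δ-wall. Let $\Omega$ be any set of locally finite perimeter, so that $\sigma=|\nabla1_\Omega|$ is the surface measure on its reduced boundary$^{12}$. Then (3) holds with $\chi=1_\Omega$ and $\mu=V\,dx+\gamma\sigma$, for every locally integrable $V\ge0$.

I shall prove the following two statements, under no assumption other than (3).

**(A)** *For all $\kappa>0$,*

$$\big\|\,[\chi,G(-\kappa^2)]\,\big\|\le\frac{C_d}{\gamma\kappa}\ .\tag{4}$$

**(B)** *Let $\psi$ be a normalized state with spectral support in $[0,E_0]$, and let $P(t)=\int\chi\,|e^{-itH}\psi|^2dx$. Then in every dimension*

$$|P(t)-P(0)|\le4\sqrt e\ \frac{E_0^{3/2}}{\gamma}\,|t|\ .\tag{5}$$

In steps 1 to 4 we assume that $\chi$ is smooth and that $\mu=W\,dx$, with $W\ge0$ smooth but not necessarily bounded. Step 5 removes this assumption.

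*1. Reduction to the current.* For $u,v\in D(H)$ put

$$c(u,v)=\langle Hu,\chi v\rangle-\langle\chi u,Hv\rangle\ ,\qquad J(u,v)=v\nabla u-u\nabla v\ .$$

For any self-adjoint $H$, with $u_t=e^{-itH}u$, one has the identities

$$c\big(G(\bar E)f,G(E)g\big)=\langle f,[\chi,G(E)]g\rangle\ ,\qquad\frac d{dt}\langle u_t,\chi v_t\rangle=i\,c(u_t,v_t)\ .\tag{6}$$

Let $\zeta_R(x)=\zeta(x/R)$ be a smooth cutoff, with $0\le\zeta\le1$ and $\zeta=1$ near the origin. If $\chi$ is replaced by $\zeta_R\chi$, integration by parts turns $c(u,v)$ into $\int\nabla(\zeta_R\chi)\cdot J(\bar u,v)\,dx$. Since $J$ is integrable, the limit $R\to\infty$ and (3) give

$$|c(u,v)|\le\frac1\gamma\int W\,|J(\bar u,v)|\,dx\ .\tag{7}$$

It remains to bound this integral independently of $W$.

We need two ways of absorbing the factor $W$. Kato's inequality$^{13}$ gives $W|v|\le\Delta|v|+|Hv|$ in the sense of distributions. Testing it with $\zeta_RM$ and letting $R\to\infty$ we get

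$$\int W|v|M\,dx\le\|Hv\|\,\|M\|+\|\nabla v\|\,\|\nabla M\|\qquad(v\in D(H),\ 0\le M\in H^1)\ .\tag{8}$$

Next, write $G=G(-1)$. Its kernel is positive and is bounded by the free one. Hence $GF$ is integrable for $0\le F\in C_c^\infty$. Testing $(W+1)GF=F+\Delta GF$ with $\zeta_R$ gives

$$\int W\,GF\,dx\le\int F\,dx\ .\tag{9}$$

*2. Two solutions near a point.* Let $d\ge3$, fix $x$, and let $B_r$ be the closed ball of radius $r$ about $x$. Suppose that $w$ is smooth, that $w(x)=0$, and that its positive and negative parts $w_\pm$ are subharmonic. Put

$$I_\pm(r)=\int_{B_r}|\nabla w_\pm(y)|^2\,|y-x|^{2-d}dy\ .$$

The theorem of Alt, Caffarelli and Friedman$^{9,10}$ states that $r^{-4}I_+(r)I_-(r)$ is non-decreasing, and that $I_\pm(r/2)\le C\max_{B_r}w_\pm^2$. The limit of $r^{-4}I_+I_-$ at $r=0$ is a positive multiple of $|\nabla w(x)|^4$. Therefore

$$|\nabla w(x)|^2\le Cr^{-2}\,\max_{B_r}w_+\ \max_{B_r}w_-\ .\tag{10}$$

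Now let $u,v>0$ solve $\Delta u=qu$ and $\Delta v=qv$ near $B_\rho$, with the same smooth $q\ge0$. Put

$$U=\max_{B_\rho}u\ ,\qquad r_k=4^{-k}\rho\ ,\qquad S_k=\max_{B_{r_k}}v\ .$$

I claim that, whatever $q$ is,

$$|J(u,v)(x)|^2\le\frac C{\rho^2}\Big[v(x)^2U^2+u(x)\,v(x)\,U\sum_{k\ge0}2^{-k}(S_k-S_{k+1})\Big]\ .\tag{11}$$

To see this we take $w=v(x)u-u(x)v$. Then $w(x)=0$ and $\nabla w(x)=J(u,v)(x)$. Since $\Delta w=qw$, both $w_+$ and $w_-$ are subharmonic. Moreover,

$$w_+\le v(x)U\quad\text{in }B_\rho\ ,\qquad w_-\le u(x)S_k\quad\text{in }B_{r_k}\ .$$

The next argument follows an idea of Caffarelli, Jerison and Kenig$^{14}$: where one phase fills most of a ball, the other decays quickly. Put $\varepsilon=3^{-d}/64$, and call $k$ *flat* if

$$S_{k+1}\ge(1-\varepsilon)S_k\qquad\text{and}\qquad u(x)S_k\ge2v(x)U\ .\tag{12}$$

Let $k$ be flat. The function $S_k-v$ is non-negative and superharmonic in $B_{r_k}$, and it is at most $\varepsilon S_k$ at some point $p\in B_{r_k/4}$. Its mean over the ball of radius $3r_k/4$ about $p$ is therefore at most $\varepsilon S_k$. This ball contains $B_{r_k/2}$. Hence the part of $B_{r_k/2}$ on which $v<S_k/2$ has volume at most

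$$2\varepsilon\,|B_{3r_k/4}|=\tfrac1{32}\,|B_{r_k/4}|\ .$$

On the rest of $B_{r_k/2}$ we have $w\le0$, by the second condition in (12). The mean value inequality for $w_+$, on balls of radius $r_k/4$ centred in $B_{r_{k+1}}$, now gives

$$\max_{B_{r_{k+1}}}w_+\le\tfrac1{32}\max_{B_{r_k}}w_+\ .$$

As $k\to\infty$ we have $S_k\to v(x)$, while $U\ge u(x)$. Thus there is a first $k$ which is not flat. For this $k$ we have $w_+\le32^{-k}v(x)U$ in $B_{r_k}$, and (10) with $r=r_k$ yields

$$|J(u,v)(x)|^2\le C\rho^{-2}\,2^{-k}\,u(x)\,v(x)\,U\,S_k\ .$$

One of the two conditions (12) fails. So either $S_k<(S_k-S_{k+1})/\varepsilon$, or $u(x)S_k<2v(x)U$. In both cases (11) follows.

*3. Summation over the sources.* We keep $d\ge3$ and $x$ fixed, and apply (11) to the kernel of $G$. For $y\ne x$, let $\rho_y$ be the largest of the numbers $4^{-n}$, $n\ge1$, which does not exceed $|x-y|/2$. Comparison with the free Green function gives

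$$\max_{B_{\rho_y}}G(\cdot,y)\le\Gamma_y:=C\,|x-y|^{2-d}e^{-|x-y|/2}\ .$$

Let $|y-x|\le|z-x|$, and put $S_z(r)=\max_{B_r}G(\cdot,z)$. We use (11) with $u=G(\cdot,y)$, $v=G(\cdot,z)$, $q=W+1$ and $\rho=\rho_y$. For their current $J_{yz}$ at $x$ this gives

$$|J_{yz}|\le C\Big[G(x,z)\,\frac{\Gamma_y}{\rho_y}+\sqrt{G(x,y)\,G(x,z)\,b(y,z)}\,\Big]\ ,\tag{13}$$

where

$$b(y,z)=\frac{\Gamma_y}{\rho_y^2}\sum_{k\ge0}2^{-k}\big[S_z(4^{-k}\rho_y)-S_z(4^{-k-1}\rho_y)\big]\ .$$

The integral of $\Gamma_y/\rho_y^2$ over each set $\{y:\rho_y=4^{-n}\}$ is at most $C$. Only values $4^{-n}\le\rho_z$ occur, and for each $k$ the sum over $n$ telescopes to at most $S_z(\rho_z)\le\Gamma_z$. Consequently

$$\iint_{|y-x|\le|z-x|}b(y,z)\,dy\,dz\le C\int\Gamma_z\,dz\le C\ .\tag{14}$$

For the first term in (13) we introduce $K=(-\Delta+1/16)^{-1/2}$. Its kernel is positive. It behaves like $|x-y|^{1-d}$ at short distances and like $|x-y|^{-d/2}e^{-|x-y|/4}$ at long distances. Therefore $\Gamma_y/\rho_y\le C\,K(x,y)$.

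Now let $0\le f,g\in C_c^\infty$. The singularity of $\nabla_xG(x,y)$ is integrable, so that

$$J(Gf,Gg)(x)=\iint J_{yz}\,f(y)\,g(z)\,dy\,dz\ .$$

In the region $|y-x|\le|z-x|$ we insert (13), and treat its second term by the Schwarz inequality and (14). In the complementary region we interchange $f$ and $g$. We obtain the pointwise bound

$$|J(Gf,Gg)|\le C\Big[(Gg)(Kf)+(Gf)(Kg)+\sqrt{G(f^2)\,G(g^2)}\,\Big]\ .\tag{15}$$

We multiply (15) by $W$ and integrate. The operator $K$ maps $L^2$ boundedly into $H^1$, and $\|HGg\|\le\|g\|$, $\|\nabla Gg\|\le\|g\|$. By (8), each of the first two terms therefore contributes at most $C\|f\|\|g\|$. By the Schwarz inequality and (9), so does the third.

We pass to arbitrary $f,g\in L^2$ by density and Fatou's lemma, after splitting each into four non-negative parts. A change of the unit of length then gives

$$\int W\,|J(u,v)|\,dx\le\frac{C_d}\kappa\,\|(H+\kappa^2)u\|\,\|(H+\kappa^2)v\|\qquad(u,v\in D(H))\ .\tag{16}$$

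For $d=1,2$ we add $3-d$ free coordinates and apply (16) to $u\otimes\varphi$ and $v\otimes\varphi$, where $\varphi$ is real and normalized and $\|\Delta\varphi\|\to0$. Thus (16) holds for all $d$. Together with (6) and (7) it proves (A) in the smooth case.

*4. States of bounded energy.* Let $\psi$ be as in (B), and put

$$\tau=\frac1{2E_0}\ ,\qquad\phi=e^{\tau H}\psi\ ,\qquad M=\big(e^{\tau\Delta}|\phi|^2\big)^{1/2}\ .$$

Fix $x$ with $\psi(x)=|\psi(x)|e^{i\theta}\ne0$, and let $w(s,\cdot)=\operatorname{Im}(e^{-i\theta}e^{-sH}\phi)$ for $0\le s\le\tau$. This is a smooth solution of $\partial_sw=\Delta w-Ww$. It is bounded, because $\phi$ has bounded energy and $e^{-H}$ maps $L^2$ into $L^\infty$. Hence $w_\pm$ are bounded subsolutions of the heat equation with $w_+w_-=0$, and both vanish at $(\tau,x)$.

Caffarelli's theorem$^{10}$ states that for such a pair $s^{-2}A_+(s)A_-(s)$ is non-decreasing, where

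$$A_\pm(s)=\int_0^s\big[e^{s'\Delta}|\nabla w_\pm(\tau-s')|^2\big](x)\,ds'\ .$$

Near $(\tau,x)$ the function $w$ is linear in space to leading order. Rescaling and Fatou's lemma therefore give

$$\liminf_{s\to0}\frac{A_\pm(s)}s\ge\tfrac12|\nabla w(\tau,x)|^2\ .$$

On the other hand, $(\Delta-\partial_s)w_\pm^2\ge2|\nabla w_\pm|^2$ implies $A_\pm(\tau)\le\frac12N_\pm$, where $N_\pm=[e^{\tau\Delta}w_\pm(0)^2](x)$. Since $N_++N_-\le M(x)^2$, we find

$$|\nabla w(\tau,x)|^4\le\frac{N_+N_-}{\tau^2}\le\frac{M(x)^4}{4\tau^2}=E_0^2\,M(x)^4\ .$$

Now $|J(\bar\psi,\psi)(x)|=2|\psi(x)|\,|\nabla w(\tau,x)|$, and $J$ vanishes at the zeros of $\psi$. Thus everywhere

$$|J(\bar\psi,\psi)|\le2\sqrt{E_0}\;|\psi|\,M\ .\tag{17}$$

We have $\|M\|=\|\phi\|\le\sqrt e$. The Schwarz inequality gives $|\nabla M|^2\le e^{\tau\Delta}|\nabla\phi|^2$, and so $\|\nabla M\|\le\sqrt{eE_0}$. Inserting these bounds into (8) we obtain

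$$\int W\,|J(\bar\psi,\psi)|\,dx\le4\sqrt e\;E_0^{3/2}\ .\tag{18}$$

The spectral support of $\psi$ is conserved in time. Therefore (6), (7) and (18) prove (B) in the smooth case.

*5. Singular potentials.* Let $\mu$ and $\chi$ be arbitrary as in (2) and (3). With an even, non-negative mollifier $\eta_n$ we put $W_n=\eta_n*\mu$ and $\chi_n=\eta_n*\chi$. Then $\gamma|\nabla\chi_n|\le W_n$, and $\chi_n\to\chi$ strongly as multiplication operators.

Let $Q_n$ be the form of $H_n=-\Delta+W_n$. By Mosco's criterion$^{15}$, $H_n\to H$ in the strong resolvent sense if the following two conditions hold.

(i) If $u_n\to u$ weakly in $L^2$, then $\liminf Q_n(u_n)\ge Q(u)$. Indeed, Jensen's inequality gives $Q_n(u_n)\ge Q(\eta_n*u_n)$. Also $\eta_n*u_n\to u$ weakly, and a closed form is weakly lower semicontinuous.

(ii) $Q_n(u)\to Q(u)$ for all $u$ in a core of $Q$. We take the core of bounded $H^1$-functions with compact support. For these, $\eta_n*|u|^2\to|u|^2$ in $H^1$. Every subsequence thus has a further subsequence which converges outside a set of zero capacity, and hence $\mu$-almost everywhere. Dominated convergence gives

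$$\int W_n|u|^2dx=\int\eta_n*|u|^2\,d\mu\ \longrightarrow\ \int|u|^2d\mu\ .$$

The norm bound (4) is preserved under strong limits, and (A) follows.

For (B), choose $E_1>E_0$ and a continuous function $0\le\xi\le1$ which equals one on $[0,E_0]$ and vanishes beyond $E_1$. Then $\xi(H_n)\psi\to\psi$, and the time evolutions converge as well. We apply the smooth case to $\xi(H_n)\psi$, let $n\to\infty$, and then let $E_1\to E_0$. This completes the proof.

## III The δ-wall, the Wood-Saxon wall, and the potential step

We begin with the δ-wall on the boundary of $\Omega$. Here the commutator in (4) consists of the two transmitted parts of the Green function, and

$$\big\|1_\Omega\,G(-\kappa^2)\,1_{\Omega^c}\big\|\le\frac{C_d}{\gamma\kappa}\ .\tag{19}$$

This is the extension of (1) to arbitrary walls. In particular, the monotone limit $G^{(Wall)}$ at $\gamma=\infty$ decouples the two sides exactly.

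Other energies and real time follow from (6). By the first identity there, (4) is equivalent to

$$|c(u,v)|\le\frac{C_d}{\gamma\kappa}\,\|(H+\kappa^2)u\|\,\|(H+\kappa^2)v\|\ .\tag{20}$$

Hence for every $E$ outside the spectrum

$$\|[\chi,G(E)]\|\le\frac{C_d}{\gamma\kappa}\ \sup_{\lambda\in\operatorname{spec}H}\Big|\frac{\lambda+\kappa^2}{\lambda-E}\Big|^2\ .\tag{21}$$

Next, let $f,g\in D(H)$ lie on opposite sides of the barrier, i.e. $\chi f=f$ and $\chi g=0$. We integrate the second identity in (6) with $u=e^{itH}f$ and $v=g$. This gives for the propagator

$$|\langle f,e^{-itH}g\rangle|\le\frac{C_d\,|t|}{\gamma\kappa}\,\|(H+\kappa^2)f\|\,\|(H+\kappa^2)g\|\ .\tag{22}$$

For any normalized $\psi\in D(H)$, the choice $u=v=\psi$ and $\kappa^2=\|H\psi\|$ yields

$$|P(t)-P(0)|\le\frac{4C_d}\gamma\,|t|\,\|H\psi\|^{3/2}\ .$$

**The order $1/\gamma$ is exact for every wall with a smooth piece.** Suppose that inside some ball $D$ the set $\Omega$ is one side of a smooth hypersurface, and that $V$ is bounded in $D$. Take real functions in $C_c^\infty(D)$ which vanish on the hypersurface, and restrict them to its two sides. This defines $\varphi_+$, supported in $\Omega$, and $\varphi_-$, supported in $\Omega^c$.

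Let $k_\pm$ be their normal derivatives into the respective sides. Let $f_\pm=(-\Delta+V+\kappa^2)\varphi_\pm$, computed on those sides. If $Q_\kappa$ is the form of $H+\kappa^2$, Green's formula reads

$$Q_\kappa(\varphi_\pm,h)=\langle f_\pm,h\rangle-\int k_\pm h\,d\sigma\ .$$

The function $w=G(-\kappa^2)f_--\varphi_-$ therefore satisfies $Q_\kappa(w,h)=\int k_-h\,d\sigma$. We use three test functions.

- The choice $h=w$ gives $Q_\kappa(w)\le\gamma^{-1}\int k_-^2\,d\sigma$.
- A smooth extension $h\in C_c^\infty(D)$ of $k_+$ then gives $\gamma\int k_+w\,d\sigma=\int k_+k_-\,d\sigma+O(\gamma^{-1/2})$.
- Green's formula for $\varphi_+$, with $h=G(-\kappa^2)f_-$, gives $\langle f_+,G(-\kappa^2)f_-\rangle=\int k_+w\,d\sigma$, because $\langle\varphi_+,f_-\rangle=0$.

Together these yield

$$\langle f_+,G(-\kappa^2)f_-\rangle=\frac1\gamma\int k_+k_-\,d\sigma+O(\gamma^{-3/2})\ ,\tag{23}$$

a matrix element of Bardeen's type$^{16}$. We may choose $k_+=k_-\not\equiv0$. The left side of (19) is then bounded below by a positive multiple of $1/\gamma$ for large $\gamma$.

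The dependence on the energy in (4) and (5) is exact as well. For the free particle on the line, (1) gives the transmitted kernel $e^{-\kappa|x-y|}/(2\kappa+\gamma)$. Its norm is $1/[2\kappa(2\kappa+\gamma)]$, to be compared with (4).

The odd and even scattering states of the same problem are $\pi^{-1/2}\sin kx$ and $\pi^{-1/2}\cos(k|x|+\delta_k)$, where $\cos^2\delta_k=4k^2/(4k^2+\gamma^2)$. Superposing them over $k^2\le E_0$, we obtain real normalized states $\psi_o$ and $\psi_e$ with

$$\psi_o'(0)^2=\frac{E_0^{3/2}}{3\pi}\ ,\qquad\psi_e(0)^2\sim\frac{4E_0^{3/2}}{3\pi\gamma^2}\quad(\gamma\to\infty)\ .$$

For $\psi=(\psi_e+i\psi_o)/\sqrt2$ we have $|\dot P(0)|=|\psi_e(0)\psi_o'(0)|$. Hence the best constant in (5) lies between $2/(3\pi)$ and $4\sqrt e$.

**The full Green function obeys no uniform bound of this kind.** We use the "crushed ice" of Rauch and Taylor$^{17}$. Let $d=3$ and $V=0$, and let $\Omega$ be the union of the balls of radius $\ell^2$ centred on the lattice $\ell\mathbb Z^3$.

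The area of the wall per unit volume is $4\pi\ell$. For fixed $\gamma$ and $\ell\to0$, the form (2) therefore tends to the free one on $C_c^\infty$. By the variational principle, $\|G(-\kappa^2)\|\to\kappa^{-2}$. On the other hand, functions which vanish on all the spheres satisfy the Poincaré inequality $\|u\|^2\le C\ell\,\|\nabla u\|^2$. Hence $\|G^{(Wall)}(-\kappa^2)\|\le C\ell$. It follows that for every finite $\gamma$

$$\sup_\Omega\big\|G(-\kappa^2)-G^{(Wall)}(-\kappa^2)\big\|=\kappa^{-2}\ .\tag{24}$$

The contrast between (19) and (24) shows that transmission has to be estimated separately from the Dirichlet limit.

**Walls of finite thickness.** Let $\Omega$ be any closed set and $s(x)$ the distance from it. Suppose that outside $\Omega$ the potential is at least $p(s(x))$, where the profile $p\ge0$ is bounded and integrable. Then (3) holds with

$$\gamma=\int_0^\infty p(s)\,ds\ ,\qquad\chi(x)=\frac1\gamma\int_{s(x)}^\infty p(s)\,ds\ .$$

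For the repulsive Wood-Saxon profile we obtain

$$p(s)=\frac{V_0}{1+e^{(s-b)/R}}\ ,\qquad\gamma=V_0R\,\ln\big(1+e^{b/R}\big)\ge V_0b\ .\tag{25}$$

All our estimates are therefore uniform in the limit $R\to0$, which produces a step of height $V_0$ and width $b$. For the step itself,

$$\big\|1_\Omega\,G(-\kappa^2)\,1_{\{s\ge b\}}\big\|\le\frac{C_d}{V_0\,b\,\kappa}\ .\tag{26}$$

This bound is small whenever $V_0b\gg\kappa$, on the scale $\kappa^{-2}$ of the Green function. That includes the range $V_0b^2\ll1$, in which Agmon's factor $e^{-b\sqrt{V_0}}$ is close to one.

More generally, let $W\ge0$ be any continuous potential, and let $d_W$ be the distance defined by the line element $W\,ds$. If two sets $A$ and $A'$ have distance $\gamma=d_W(A,A')>0$, then $\chi=\max\{0,\,1-d_W(\cdot,A)/\gamma\}$ satisfies (3). Tunnelling from $A$ to $A'$ is thus bounded in terms of the least line integral of the potential between them.

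**Attractive potentials and magnetic fields.** Let us subtract from $H$ a potential $V_-\ge0$ with $\|V_-(-\Delta+\kappa^2)^{-1}\|\le\alpha<1$. Finite wells, and the Coulomb potential in three dimensions, satisfy this for large enough $\kappa$. Domination by the free kernel gives $\|V_-G(-\kappa^2)\|\le\alpha$. The form $c$ is unchanged, because $V_-$ commutes with $\chi$. Thus (4) and (20)–(22) hold for $H-V_-$ with an extra factor $(1-\alpha)^{-2}$.

For the δ-wall we may also add any smooth vector potential. The diamagnetic inequality$^{18}$ preserves (19) with the same constant, and (20)–(22) follow as before.

## IV Discussion

I have shown that the $1/\gamma$ law, which in one dimension is read off from the summed perturbation series, holds for walls of any shape in any dimension. It holds both for the Green function and for the propagator. The only property of the barrier which enters is the strength $\gamma$ in (3). Behind both results lie the inequalities (16) and (18), which bound the current weighted by an arbitrary non-negative potential.

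Since (5) does not involve the dimension, it applies to many-body configuration spaces. For example, take $N$ particles on a line with the interaction $g\sum_{i<j}\delta(x_i-x_j)$ and any further non-negative, locally integrable potential. The collision planes are walls of strength $g/\sqrt2$. In a state with total energy below $E_0$, the probability of any set of orderings of the particles therefore changes at a rate of at most $4\sqrt{2e}\,E_0^{3/2}/g$, whatever $N$ is.

Three questions are left open. I have not determined the best constant in (5), nor whether $C_d$ in (4) can be taken independent of $d$. The leading coefficient (23) has been computed only for sources adapted to a smooth piece of the wall. For a general wall I expect it to be given by the absolutely continuous parts of the two harmonic measures, but I have no proof of this.

## References

1. T. E. Clark, R. Menikoff and D. H. Sharp: Quantum Mechanics on the Half-Line Using Path Integrals; *Phys. Rev.* **D 22** (1980) 3012
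2. C. Grosche: Path Integration Via Summation of Perturbation Expansions and Applications to Totally Reflecting Boundaries, and Potential Steps; *Phys. Rev. Lett.* **71** (1993) 1, hep-th/9303128
3. J. F. Brasche, P. Exner, Yu. A. Kuperin and P. Šeba: Schrödinger Operators with Singular Interactions; *J. Math. Anal. Appl.* **184** (1994) 112
4. B. Simon: A Canonical Decomposition for Quadratic Forms with Applications to Monotone Convergence Theorems; *J. Funct. Anal.* **28** (1978) 377
5. J. F. Brasche and M. Demuth: Dynkin's Formula and Large Coupling Convergence; *J. Funct. Anal.* **219** (2005) 34; H. BelHadjAli, A. Ben Amor and J. F. Brasche: Large Coupling Convergence: Overview and New Results; in *Partial Differential Equations and Spectral Theory* (Birkhäuser, Basel, 2011)
6. F. Belgacem, H. BelHadjAli, A. Ben Amor and A. Thabet: The Robin Laplacian in the Large Coupling Limit: Convergence and Spectral Asymptotic; arXiv:1511.06086
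7. G. David, S. Decio, M. Engelstein, M. Filoche, S. Mayboroda and M. Michetti: Robin Green Function Estimates and a Model of Mammalian Lungs; arXiv:2507.13168
8. S. Agmon: *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, Princeton, 1982)
9. H. W. Alt, L. A. Caffarelli and A. Friedman: Variational Problems with Two Phases and Their Free Boundaries; *Trans. Amer. Math. Soc.* **282** (1984) 431
10. L. A. Caffarelli: A Monotonicity Formula for Heat Functions in Disjoint Domains; in *Boundary Value Problems for Partial Differential Equations and Applications* (Masson, Paris, 1993); L. A. Caffarelli and S. Salsa: *A Geometric Approach to Free Boundary Problems*, Chapter 12 (American Mathematical Society, Providence, 2005)
11. C. Kenig, D. Preiss and T. Toro: Boundary Structure and Size in Terms of Interior and Exterior Harmonic Measures in Higher Dimensions; *J. Amer. Math. Soc.* **22** (2009) 771
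12. L. C. Evans and R. F. Gariepy: *Measure Theory and Fine Properties of Functions* (CRC Press, Boca Raton, 1992)
13. T. Kato: Schrödinger Operators with Singular Potentials; *Israel J. Math.* **13** (1972) 135
14. L. A. Caffarelli, D. Jerison and C. E. Kenig: Some New Monotonicity Theorems with Applications to Free Boundary Problems; *Ann. of Math.* **155** (2002) 369
15. U. Mosco: Composite Media and Asymptotic Dirichlet Forms; *J. Funct. Anal.* **123** (1994) 368
16. J. Bardeen: Tunnelling from a Many-Particle Point of View; *Phys. Rev. Lett.* **6** (1961) 57
17. J. Rauch and M. Taylor: Potential and Scattering Theory on Wildly Perturbed Domains; *J. Funct. Anal.* **18** (1975) 27
18. B. Simon: Kato's Inequality and the Comparison of Semigroups; *J. Funct. Anal.* **32** (1979) 97
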